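\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand\bc{{\mathbb C}}
\newcommand\br{{\mathbb R}}
\newcommand\bq{{\mathbb Q}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bp{{\mathbb P}}
\newcommand\bh{{\mathbb H}}
\DeclareMathOperator\gal{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{cnt}[thm]{Construction}

\begin{document}

\title{Symplectic topology of conjugate affine threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every number field we construct a smooth affine threefold whose Galois conjugates are all diffeomorphic but pairwise non-symplectomorphic. These conjugates become isomorphic after multiplication by a line. One such pair has real equations over $\bq(\sqrt5)$.
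\end{abstract}

\maketitle

\section{Introduction}

In 1964, J.-P.~Serre \cite{serre} found two Galois conjugate projective manifolds with different fundamental groups. Conjugate varieties have since been distinguished in the presence of a finite fundamental group \cite{abelson}, by their real cohomology algebras \cite{charles}, and in the simply connected case \cite{schreieder}. Moreover, every element of $\gal(\overline\bq/\bq)$ other than the identity and complex conjugation changes the fundamental group of some surface \cite{bcg,gj}. All these results concern the underlying topological space; see \cite{suciu} for recent work on the invariants which conjugation does preserve.

Here we consider a finer structure. A smooth complex affine variety inherits a symplectic form from any closed embedding in an affine space, and the resulting symplectic manifold does not depend on the embedding \cite{eg,ce}. It is not determined by the smooth type of the variety, as Seidel--Smith \cite{ss} and McLean \cite{mclean} have shown. This raises the question of whether conjugation can change the symplectic type of a variety while leaving its smooth type unchanged. To our knowledge no example was known.

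We show that this happens for \emph{every} non-trivial element of $\gal(\overline\bq/\bq)$, including complex conjugation. More precisely, for each number field $K$ we construct a smooth affine threefold over $K$ whose $[K:\bq]$ complex forms are diffeomorphic, have homotopic complex structures, become isomorphic after multiplication by $\bc$, and are pairwise non-symplectomorphic (Theorem~\ref{main}). For $K=\bq(\sqrt5)$ one may take
$$
\big((2-y)(y^2+y-1)^2-x\big)\,v=u^2-(y-\alpha)^8,\qquad x\neq0,4,
$$
where $\alpha^2+\alpha-1=0$. The argument has three parts, which we list together with the earlier ideas they rely on:
\begin{itemize}

\item
Belyi's theorem \cite{belyi} places any algebraic number $\alpha$ among the vertices of a plane tree defined over $\bq$. Conjugation fixes the tree and moves the vertex. We remove the symmetries of the tree with a lemma on polynomial decompositions which also appears in Lenstra's proof that the Galois action on trees is faithful \cite{schneps}.

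\item
To a tree with a marked vertex we attach a bundle of affine surfaces over $\bc\setminus\{0,1\}$. Informally, the mark modifies the monodromy by squares of Dehn twists. Such squares are smoothly trivial because of simultaneous resolution, an observation of Kronheimer (see \cite{seidel-dehn}), and in the same way we prove that the smooth type ignores the mark. The isomorphism of the cylinders comes from Danielewski's fiber product argument \cite{danielewski,fieseler}.

\item
We recover the mark from the Maslov classes of Lagrangian copies of $S^1\times S^2$ in covering spaces. The tool is Seidel's grading argument \cite{seidel-graded}: a non-zero Floer group of finite dimension is not isomorphic to a shift of itself. The closest result we know is due to Kartal \cite{kartal}, who distinguishes certain open symplectic mapping tori from products by means of wrapped Fukaya categories. Ordinary Lagrangian Floer cohomology will be enough for us.

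\end{itemize}

Our examples are affine, three-dimensional, and have a free fundamental group of rank two. We do not settle the corresponding questions for surfaces, for projective varieties, or for simply connected varieties.

\section{Marked trees}
\label{trees}

\begin{dfn}
A \emph{Shabat polynomial} is a non-constant $\beta\in\bc[y]$ whose critical values lie in $\{0,1\}$. The set $\beta^{-1}[0,1]$ is then a plane tree with $n:=\deg\beta$ edges. A \emph{symmetry} of $\beta$ is an affine automorphism $\tau$ of $\bc$ such that $\beta\circ\tau=\beta$.

A \emph{marked tree} is a pair $(\beta,\alpha)$, where $\beta$ is a Shabat polynomial whose only symmetry is the identity, and $\alpha$ is a zero of $\beta$ whose multiplicity $d$ satisfies $2d<n$.
\end{dfn}

\begin{exa}
\label{golden}
Let $\beta:=\frac14(2-y)(y^2+y-1)^2$. Then $1-\beta=\frac14(2+y)(y^2-y-1)^2$, so the four critical points lie over $\{0,1\}$. A symmetry fixes $2$ and $-2$, which are the only simple zeros of $\beta$ and of $1-\beta$; hence it is trivial. The two roots $\alpha^\pm:=\frac{-1\pm\sqrt5}{2}$ of $y^2+y-1$ give marked trees with $n=5$ and $d=2$.
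\end{exa}

\begin{lem}
\label{exist}
For each $\alpha\in\overline\bq$ there is $\beta\in\bq[y]$ such that $(\beta,\alpha)$ is a marked tree.
\end{lem}

\begin{proof}
We use Belyi's theorem in its polynomial form \cite{belyi,schneps}: every finite subset of $\overline\bq$ is mapped into $\{0,1\}$ by some Shabat polynomial $\beta_0\in\bq[y]$. Let $P:=y^4+y^2+y$ and apply this to the set formed by $P(\alpha)$ and the critical values of $P$. Put $G:=4\beta_0(1-\beta_0)$ and $\beta:=G\circ P$. Then $\beta$ is a Shabat polynomial and $\beta(\alpha)=0$.

Let $\tau(y)=\lambda y+\lambda_0$ be a symmetry and let $r:=\deg G$. For a suitable constant $c$, the polynomial $G(t)$ is a multiple of $(t+c)^r$ plus terms of degree at most $r-2$. With $P_1:=P\circ\tau+c$ and $P_2:=P+c$, it follows that
$$
P_1^r-P_2^r=\prod_{\rho^r=1}(P_1-\rho P_2)
$$
has degree at most $4(r-2)$. At least $r-1$ of the factors have degree $4$, so the remaining one vanishes. Thus $P\circ\tau-\rho P$ is constant for some $\rho$. The cubic term gives $\lambda_0=0$, and the next two give $\lambda^2=\rho=\lambda$. Hence $\tau$ is the identity.

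Finally, $t\mapsto4t(1-t)$ is unramified at $0$ and $1$, so $d$ is the local degree of $\beta_0\circ P$ at $\alpha$, and $d\leq n/2$. Equality would make $\beta$ a polynomial in $(y-\alpha)^{d}$ with $d\geq4$, and $\beta$ would have a non-trivial symmetry.
\end{proof}

\begin{ntn}
Let $B:=\bc\setminus\{0,1\}$ and $Y:=\beta^{-1}(B)$, so that $\beta:Y\to B$ is a connected covering of degree $n$. Write $B=\Gamma\backslash\bh$, where $\bh$ is the hyperbolic plane. The group $\Gamma$ is free of rank two. It is generated by parabolic elements $\gamma_0,\gamma_1,\gamma_\infty$ with trivial product, which represent positive loops around the punctures.

Let $\eta_j:\bh\to Y$, $j\in J$, be the $n$ lifts of $\bh\to B$. The group $\Gamma$ acts transitively on $J$ by $\eta_{\gamma j}=\eta_j\circ\gamma^{-1}$. We denote the kernel of this action by $\Gamma_\beta$ and set $N:=n!$, so that $\gamma^N\in\Gamma_\beta$ for all $\gamma\in\Gamma$. The cycles of $\gamma_0$ (resp.\ $\gamma_1$) correspond to the points $a$ of $\beta^{-1}(0)$ (resp.\ $\beta^{-1}(1)$). The cycle of $a$ is denoted by $E_a\subset J$; its length $d_a$ is the local degree of $\beta$ at $a$. The element $\gamma_\infty$ has only one cycle. For $E\subset J$, the coordinate subspace of $\bq^J$ spanned by $E$ is denoted by $\bq^E$.
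\end{ntn}

\begin{lem}
\label{rigid}
Let $(\beta,\alpha)$ and $(\beta,\alpha')$ be marked trees. If a $\Gamma$-equivariant linear automorphism of $\bq^J$ maps $\bq^{E_\alpha}$ onto $\bq^{E_{\alpha'}}$, then $\alpha=\alpha'$.
\end{lem}

\begin{proof}
For $j\in J$, let $I_j$ be the intersection of those translates $gE_\alpha$, $g\in\Gamma$, which contain $j$. Since $I_{gj}=gI_j$, all these sets have the same size $e$. If $i\in I_j$, then $I_i\subset I_j$ and so $I_i=I_j$. Therefore they form a $\Gamma$-invariant partition of $J$.

The corresponding intermediate covering has genus zero and is totally ramified over $\infty$. It thus gives a decomposition $\beta=\beta_2\circ\beta_1$ into polynomials, with $\deg\beta_1=e$. As $E_\alpha$ is a union of parts of the partition, $\alpha$ is the only point of its fiber under $\beta_1$. Hence $\beta$ is a polynomial in $(y-\alpha)^e$, and the absence of symmetries forces $e=1$.

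Fix $j\in E_\alpha$. We have shown that the line $\bq^{\{j\}}$ is an intersection of translates of $\bq^{E_\alpha}$, one of which is $\bq^{E_\alpha}$ itself. Its image is the intersection of the same translates of $\bq^{E_{\alpha'}}$, so it equals $\bq^{\{j'\}}$ for some $j'\in E_{\alpha'}$. By equivariance, $j$ and $j'$ have the same stabilizer. Thus a deck transformation of $Y\to B$ carries $\eta_j$ to $\eta_{j'}$. It extends to a symmetry of $\beta$, whence $j=j'$ and $\alpha=\alpha'$.
\end{proof}

\section{Affine realization}
\label{affine}

\begin{dfn}
Let $(\beta,\alpha)$ be a marked tree and put $f(y):=(y-\alpha)^{2d}$. Its \emph{realization} is the affine threefold
$$
X_\alpha:=\big\{(x,y,u,v)\in B\times\bc^3\ \big|\ (\beta(y)-x)\,v=u^2-f(y)^2\big\}.
$$
The projection onto $B$, as well as any of its base changes, is denoted by $\pi$.
\end{dfn}

Write $p:=\beta(y)-x$. Where $p$ vanishes one has $y\in Y$, and so $f(y)\neq0$. Hence $X_\alpha$ is covered by the two open sets $U_\pm:=X_\alpha\setminus\{p=0,\ u=\mp f\}$. The function
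$$
w_\pm:=\frac{u\mp f}{p}=\frac{v}{u\pm f}
$$
is regular on $U_\pm$, and $(x,y,w_\pm):U_\pm\to B\times\bc^2$ is an isomorphism. On $U_+\cap U_-=\{p\neq0\}$ one has $w_-=w_++2f/p$. In particular $X_\alpha$ is smooth, and
$$
\Omega:=dx\wedge dy\wedge dw_\pm=\frac{dx\wedge dy\wedge du}{p}
$$
is a nowhere vanishing holomorphic $3$-form.

\begin{prop}
\label{soft}
Let $(\beta,\alpha)$ and $(\beta,\alpha')$ be marked trees.
\begin{enumerate}[{\rm(i)}]
\item The map $\pi:X_\alpha\to B$ is a $C^\infty$ fiber bundle.
\item $X_\alpha$ and $X_{\alpha'}$ are fibers of a smooth algebraic family over $\bc$ which is trivial as a $C^\infty$ bundle.
\item $X_\alpha\times\bc$ and $X_{\alpha'}\times\bc$ are isomorphic algebraic varieties.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f_0,f_1$ be the polynomials attached to $\alpha,\alpha'$, and put $f_t:=(1-t)f_0+tf_1$. In $B\times\bc\times\bp^1\times\bp^1$, with coordinates $(x,t,y,u)$, consider the divisor $\Delta:=\{\beta(y)=x\}$ and the subvarieties $Z_\pm:=\Delta\cap\{u=\pm f_t(y)\}$. Each $Z_\pm$ is finite and \'etale over $B\times\bc$.

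Blow up $Z_+$. The strict transform of $\Delta$ is isomorphic to $\Delta$, so it contains a copy of $Z_-$; blow up this copy. The result is smooth and proper over $B\times\bc$. The final strict transform of $\Delta$, together with $\{y=\infty\}$ and $\{u=\infty\}$, is a relative normal crossing divisor. By Ehresmann's theorem for such pairs, its complement $\mathcal X$ is a $C^\infty$ bundle over $B\times\bc$. Since $\bc$ is contractible, $\mathcal X\to\bc$ is $C^\infty$ trivial.

For $t=0,1$ the two centers are disjoint and their union has ideal $(p,u^2-f_t^2)$. The fiber $\mathcal X_t$ is the chart of the blow-up on which $v=(u^2-f_t^2)/p$ is regular. Thus $\mathcal X_0=X_\alpha$ and $\mathcal X_1=X_{\alpha'}$, which proves (i) and (ii).

Let $S$ be the non-separated scheme obtained by gluing two copies of $B\times\bc$ along $\{p\neq0\}$. It does not depend on the mark, and the charts $U_\pm$ present $X_\alpha$ and $X_{\alpha'}$ as principal $(\bc,+)$-bundles over $S$. Then $X_\alpha\times_SX_{\alpha'}$ is a principal $(\bc,+)$-bundle over each of its two factors. Such bundles are trivial over affine varieties, and (iii) follows.
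\end{proof}

We now describe some spheres in the fibers. From here on we write $X:=X_\alpha$.

\begin{cnt}
\label{spheres}
Let $R$ be an open Riemann surface and let $\eta:R\to Y$ be a local biholomorphism. Denote by $X_R\to R$ the pull-back of $X$ by $\beta\circ\eta$. Define polynomials $q(y,\eta)$ and $r(y,\eta)$ by
$$
\beta(y)-\beta(\eta)=(y-\eta)\,q,\qquad f(y)^2-f(\eta)^2=(y-\eta)\,r.
$$
Note that $q(\eta,\eta)=\beta'(\eta)\neq0$. In terms of the holomorphic functions $a:=y-\eta$ and $b:=qv+r$, the equation of $X_R$ reads
$$
ab=u^2-f(\eta)^2.
$$
Let $R_0\subset R$ be an open set such that $\eta(R_0)$ is relatively compact in $Y$, and write $S^2=\{(\zeta,t)\in\bc\times\br: |\zeta|^2+t^2=1\}$. For all small $\varepsilon>0$, the formulas
$$
a=\varepsilon f(\eta)\,\zeta,\qquad b=-\varepsilon^{-1}f(\eta)\,\bar\zeta,\qquad u=f(\eta)\,t
$$
define an embedding $e:R_0\times S^2\to X_R$ over $R_0$. Indeed, $a$ is uniformly small, so we may assume that
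\begin{equation}
\label{small}
\left|1-q/\beta'(\eta)\right|<\tfrac12
\end{equation}
at all these points. Then $v=(b-r)/q$ is well defined, and it is bounded on $R_0\times S^2$.
\end{cnt}

Let $\tilde X$ be the pull-back of $X$ to $\bh$ and put $H:=H_2(\tilde X;\bq)$. The inclusion of a fiber $F$ in $\tilde X$ is a homotopy equivalence, so $H$ carries the intersection form of $F$. Applying the construction to $\eta_j$ gives a class $s_j\in H$. By continuity it depends neither on the fiber nor on the small number $\varepsilon$, and $\gamma s_j=s_{\gamma j}$ for $\gamma\in\Gamma$.

\begin{lem}
\label{homology}
The space $\tilde X$ is the universal cover of $X$, and its homology is concentrated in degrees $0$ and $2$. The classes $s_j$ form a basis of $H$, with $s_j\cdot s_j=-2$ and $s_i\cdot s_j=0$ for $i\neq j$. In particular $\pi_1(X)=\Gamma$ and $H\cong\bq^J$ as a $\Gamma$-module.
\end{lem}

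\begin{proof}
The fiber $F$ is the disjoint union of the dense Zariski open set $F\cap U_+\cong\bc^2$ and $n$ affine lines. So it is simply connected and has Euler characteristic $n+1$. Being an affine surface, it has no homology above degree $2$, and $\dim H=n$.

For small $\varepsilon$ the $n$ spheres in $F$ are disjoint, since their $y$-coordinates are close to different points. Each one is totally real: in the local coordinates $(a,b,u)$ it is a complex linear image of the unit sphere of $\br^3$. Hence its self-intersection is $-2$.
\end{proof}

\begin{rem}
\label{h3}
For a subgroup $\Lambda\subset\Gamma_\beta$, write $B_\Lambda:=\Lambda\backslash\bh$ and $X_\Lambda:=\Lambda\backslash\tilde X$. Since $\Lambda$ is free and acts trivially on $H$, the Cartan--Leray spectral sequence gives a natural isomorphism
$$
H_3(X_\Lambda;\bq)\cong H_1(\Lambda;\bq)\otimes H.
$$
By naturality, a map $S^1\times S^2\to X_\Lambda$ whose factors represent $\gamma\in\Lambda$ and $s\in H$ has class $\gamma\otimes s$. Thus $\gamma\otimes s_j$ is swept out by the spheres of Construction~\ref{spheres} over a loop representing $\gamma$. Choosing transverse loops, one finds
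$$
(\gamma\otimes s)\cdot(g\otimes s')=\pm(\gamma\cdot g)\,(s\cdot s'),
$$
where $\gamma\cdot g$ is the intersection number on $B_\Lambda$.
\end{rem}

\section{Symplectic topology of the realizations}
\label{symplectic}

By a \emph{potential} on a complex manifold we mean a smooth strictly plurisubharmonic function $\psi$, and $\omega_\psi:=i\partial\bar\partial\psi$ is its K\"ahler form. A potential is \emph{exhausting} if it is proper and bounded below. We fix an arbitrary exhausting potential $\psi_X$ on $X$, for instance the squared norm in a closed affine embedding. All covering spaces of $X$ are given the pull-backs of $\psi_X$ and $\Omega$.

The first lemma is a standard way of moving Lagrangians from one potential to another; compare \cite{eg,ce}.

\begin{lem}
\label{moser}
Let $\psi_0,\psi_1$ be potentials on a complex manifold $W$, with $\psi_1$ exhausting. Let $L$ be an $\omega_{\psi_0}$-Lagrangian immersion of a closed manifold in $W$. Then there is an isotopy $\iota_t$ of $W$, starting at the identity, such that all the immersions $\iota_t\circ L$ are totally real and $\iota_1\circ L$ is $\omega_{\psi_1}$-Lagrangian.
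\end{lem}

\begin{proof}
Choose $c$ such that $\psi_1<c$ on the image of $L$. For large $C$, the potential $\psi_2:=C(\psi_1-c)$ is smaller than $\psi_0-1$ on this image, and larger than $\psi_0+1$ on $\{\psi_1=c+1\}$. Let $\psi$ be the regularized maximum \cite[I.5.18]{demailly} of $\psi_0$ and $\psi_2$ on $\{\psi_1\leq c+1\}$, extended by $\psi_2$. It is a potential, equal to $\psi_0$ near the image of $L$ and to $\psi_2$ outside a compact set. Moser's argument for the K\"ahler forms $\omega_t:=(1-t)\omega_\psi+t\omega_{\psi_2}$ gives a compactly supported isotopy with $\iota_t^*\omega_t=\omega_0$. Then $\iota_t\circ L$ is $\omega_t$-Lagrangian, and so totally real.
\end{proof}

\begin{lem}
\label{model}
In the situation of Construction~\ref{spheres}, there is an exhausting potential $\psi$ on $X_R$ such that $e^*\omega_\psi$ is the pull-back of a positive area form on $R$. Consequently, for every immersed curve $c(s)$ in $R_0$, the map $e_c(s,\zeta,t):=e(c(s),\zeta,t)$ is an $\omega_\psi$-Lagrangian immersion. Moreover,
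\begin{equation}
\label{phase}
e_c^*\Omega=i\,\frac{\beta'(\eta)}{q}\;f(\eta)\,\frac{d(\eta\circ c)}{ds}\;ds\wedge\mathrm{vol}_{S^2},
\end{equation}
and the factor $\beta'(\eta)/q$ has positive real part.
\end{lem}

\begin{proof}
By \eqref{small} there is $\delta>0$ such that the plurisubharmonic function
$$
\Theta:=\left|1-q/\beta'(\eta)\right|^2+\delta|v|^2
$$
is smaller than $\frac12$ on the image of $e$. Let $\kappa$ be a smooth convex function which vanishes on $(-\infty,\frac12]$ and has positive derivative on $(\frac12,\infty)$. Let $h$ be an exhausting potential on $R$, and put
$$
\psi:=h+\varepsilon^{-2}|a|^2+\varepsilon^2|b|^2+2|u|^2+\kappa(\Theta).
$$
This function is plurisubharmonic and exhausting. A null vector of its Levi form is tangent to a fiber and is killed by $da$, $db$ and $du$, hence by $dy$ and $q\,dv$. If $q\neq0$, it vanishes. If $q=0$, then $\Theta\geq1$, the last summand shows that the vector is killed by $dv$, and it vanishes again. So $\psi$ is a potential.

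Near the image of $e$ one has $\psi=h+|\mathbf w|^2$, where $\mathbf w:=(\varepsilon^{-1}a,\varepsilon b,\sqrt2u)$. Along $e$ one has $\mathbf w=f(\eta)\,(\zeta,-\bar\zeta,\sqrt2t)$. Since $\bar\zeta\,d\zeta+\zeta\,d\bar\zeta+2t\,dt=0$ on $S^2$, we get $e^*(\bar{\mathbf w}\cdot d\mathbf w)=2\overline{f(\eta)}\,df(\eta)$. Hence $e^*\omega_\psi$ is the pull-back of $i\partial\bar\partial(h+2|f(\eta)|^2)$.

Finally, $\Omega=\beta'(\eta)\,d\eta\wedge da\wedge du/(aq)$ on $X_R$. Modulo $ds$, the forms $da/a$ and $du$ pull back to $d\zeta/\zeta$ and $f(\eta)\,dt$. Since $(d\zeta/\zeta)\wedge dt=i\,d(\arg\zeta)\wedge dt=i\,\mathrm{vol}_{S^2}$, we obtain \eqref{phase}. The last assertion follows from \eqref{small}.
\end{proof}

Let $\gamma\in\Gamma_\beta$ be non-trivial, and write $B_\gamma$ and $X_\gamma$ for the covers attached to $\langle\gamma\rangle$. We identify $B_\gamma$ with an annulus $\{r_1<|z|<r_2\}$, $0\leq r_1<r_2\leq\infty$, in such a way that $\gamma$ is represented by the counterclockwise circles. Each $\eta_j$ descends to $B_\gamma$.

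\begin{dfn}
The \emph{weight} $\mu_j(\gamma)$ is the winding number, along these circles, of the nowhere vanishing function $z\,\eta_j'(z)\,f(\eta_j(z))$. For $m\in\bz$, the \emph{weight space} $H(\gamma,m)\subset H$ is spanned by the classes $s_j$ with $\mu_j(\gamma)=m$.
\end{dfn}

Note that $\mu_j(\gamma^{-1})=-\mu_j(\gamma)$ and $\mu_{gj}(g\gamma g^{-1})=\mu_j(\gamma)$.

\begin{exa}
\label{cusps}
For $\gamma=\gamma_i^N$ the annulus is a disk punctured at $z=0$, and the weights are orders of vanishing at that point. If $i\in\{0,1\}$, $\beta(a)=i$ and $j\in E_a$, then $\eta_j-a$ has order $N/d_a$. If $i=\infty$, then $\eta_j$ has a pole of order $N/n$. Therefore
$$
\mu_j(\gamma_0^N)=
\begin{cases}
2N+N/d&\text{if }j\in E_\alpha,\\
N/d_a&\text{if }j\in E_a,\ \beta(a)=0,\ a\neq\alpha.
\end{cases}
$$
All the weights of $\gamma_1^N$ lie in $(0,N]$, and all those of $\gamma_\infty^N$ are equal.
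\end{exa}

\begin{dfn}
A \emph{$\gamma$-Lagrangian} is a Lagrangian embedding $L:S^1\times S^2\to X_\gamma$ whose first factor represents $\gamma$. Its \emph{class} $s(L)\in H$ is that of a lift of the second factor. Writing $L^*\Omega$ as a nowhere vanishing function times a real volume form, its \emph{Maslov number} $\mu(L)$ is the winding number of that function along $S^1$.
\end{dfn}

Both $s(L)$ and $\mu(L)$ make sense for totally real embeddings, and are constant along isotopies of these. The next two propositions give the weights a symplectic meaning.

\begin{prop}
\label{existence}
For each $j\in J$ there is a $\gamma$-Lagrangian with $s(L)=s_j$ and $\mu(L)=\mu_j(\gamma)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{model} with $R:=B_{\Gamma_\beta}$, with $\eta:=\eta_j$, and with $c$ the image in $R$ of a counterclockwise circle of $B_\gamma$. The immersion $e_c$ lifts to an embedding in $X_\gamma$, of class $s_j$. By \eqref{phase} its Maslov number is $\mu_j(\gamma)$. Since $X_R\to X$ is a finite covering, the pull-back of $\psi_X$ to $X_R$ is exhausting. Lemma~\ref{moser} provides an isotopy of $X_R$ which makes $e_c$ Lagrangian for this potential, and it remains to lift the isotopy to $X_\gamma$.
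\end{proof}

For the converse we use graded Floer cohomology with coefficients in $\bz/2$; see \cite{floer}, \cite[\S2]{seidel-graded} and \cite[\S\S8, 11]{seidel-book}. Let us recall what is needed. In an exact K\"ahler manifold with a holomorphic volume form $\Omega$, a \emph{grading} of an oriented Lagrangian is a continuous choice of the argument of $\Omega$ along it. A transverse intersection point of two graded Lagrangians has an integer degree, whose parity is the intersection sign up to a global convention. Adding $2\pi k_0$ and $2\pi k_1$ to the two gradings shifts all degrees by $\pm2(k_0-k_1)$. For exact Lagrangians, the intersection points generate a graded complex. Its cohomology is invariant under compactly supported Hamiltonian isotopies, the gradings being carried along continuously. These statements apply in a non-compact setting once the strips in each of the relevant moduli spaces are confined to a compact set, which we shall verify.

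\begin{prop}
\label{floer}
If $L$ is a $\gamma$-Lagrangian and $s(L)\cdot s_j\neq0$, then $\mu(L)=\mu_j(\gamma)$.
\end{prop}

\begin{proof}
Choose a relatively compact round open annulus $R\subset B_\gamma$ containing $\pi(L)$, and put $W:=X_R$. Apply Construction~\ref{spheres} and Lemma~\ref{model} with $R_0=R$ and $\eta=\eta_j$. By Lemma~\ref{moser} we may assume that $L$ is Lagrangian for the resulting form $\omega_\psi$. After adding a multiple of $d\arg z$ to a primitive of $\omega_\psi$, it is exact.

By an \emph{arc} we mean a curve $\ell=\{\arg z=\vartheta(|z|)\}$ which crosses all of $R$. Over it lies a properly embedded Lagrangian $M_\ell:=e(\ell\times S^2)$, which is simply connected and so exact. Let $M_0$ correspond to $\vartheta=0$. After a small Hamiltonian perturbation, $L$ is transverse to $M_0$. As $L$ has homology class $\gamma\otimes s(L)$, we may compute with cycles fibered over a circle, as in Remark~\ref{h3}, and get
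\begin{equation}
\label{euler}
L\cdot M_0=\pm s(L)\cdot s_j\neq0.
\end{equation}

\smallbreak
\emph{Compactness.}
We only use Floer data which, outside a compact neighborhood $Q$ of $L$, consist of the zero Hamiltonian and the given complex structure. This leaves enough freedom for transversality, since every strip meets $L$. Let $A\subset R$ be a compact round annulus containing $\pi(Q)$. Let $\phi$ be a solution of a Floer or continuation equation, with boundary on $L\cup M_\ell$. It extends continuously to the compactified strip, with both ends in $Q$. We claim that $\pi\circ\phi$ takes values in $A$.

Over $U:=R\setminus(A\cup\ell)$, the map $\pi\circ\phi$ is a proper holomorphic map defined on an open subset of the interior of the strip. Its image is therefore a union of components of $U$. Neither of the two components is relatively compact in $R$, so this image is empty. Over $R\setminus A$ the map $\pi\circ\phi$ is thus holomorphic with values in $\ell$, hence locally constant. Since the strip is connected and has points lying over $A$, the claim follows.

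The boundary of $\phi$ now lies in the compact set $Q':=Q\cup(M_\ell\cap\pi^{-1}(A))$, and $\psi\circ\phi$ is subharmonic outside $\phi^{-1}(Q)$. Hence $\psi\circ\phi\leq\max_{Q'}\psi$. As $\psi$ is exhausting, this is the required confinement.

\smallbreak
\emph{Gradings.}
The preimage $\tilde L\cong\br\times S^2$ of $L$ in the universal cover of $W$ is connected. Fix a grading of $\tilde L$, and a graded lift $\tilde M_0$ of $M_0$. Each point of $L\cap M_0$ has a unique lift to $\tilde M_0$, which lies on $\tilde L$, and all strips lift as well. So $HF^*(L,M_0)$ is a $\bz$-graded vector space of finite dimension. It is non-zero, because its Euler characteristic is \eqref{euler} up to sign.

\smallbreak
\emph{A full turn.}
Fix $Q$ and $A$ as above for the complex of $(L,M_0)$, defined with zero Hamiltonian. Choose compactly supported radial functions $\chi_0,\chi_1\geq0$ on $R$, with $\chi_0=1$ and $\chi_1=0$ near $A$, and $\chi_1\not\equiv0$. Let $M_\tau$, $\tau\in[0,1]$, be the Lagrangian over the arc
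$$
\arg z=2\pi\tau\,\chi_0(|z|)-c(\tau)\,\chi_1(|z|).
$$
We choose $c(\tau)$ so that the signed area swept out up to time $\tau$, for the area form of Lemma~\ref{model}, is zero. This determines a smooth function with $c(0)=0$, since that area has non-zero derivative in $c$ and is unbounded in both directions. The closed $1$-forms which describe the isotopy $M_\tau$ then have compactly supported primitives. Hence it is induced by a compactly supported Hamiltonian isotopy of $W$. Carrying the lift and the grading along, we obtain
$$
HF^*(L,M_1)\cong HF^*(L,M_0).
$$

On the other hand, $M_1$ and $M_0$ coincide over a neighborhood of $A$. By the confinement above, their Floer complexes have the same generators and the same differential; only the degrees may differ. Over $A$ the isotopy is a full counterclockwise turn. By \eqref{phase}, applied to radial curves, it raises the grading of $M_0$ by $2\pi\mu_j(\gamma)$. It also moves the lift of each intersection point by the deck transformation $\gamma$, which raises the grading of $\tilde L$ by $2\pi\mu(L)$. Therefore $HF^*(L,M_0)$ is isomorphic to its own shift by $2(\mu(L)-\mu_j(\gamma))$. Since it is non-zero and finite-dimensional, the shift vanishes.
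\end{proof}

\begin{thm}
\label{distinct}
Let $(\beta,\alpha)$ and $(\beta,\alpha')$ be marked trees, where $\alpha\neq\alpha'$ have the same multiplicity $d$. Then $X_\alpha$ and $X_{\alpha'}$ are not symplectomorphic, for any choice of exhausting potentials.
\end{thm}

\begin{proof}
Primes will indicate the objects attached to $\alpha'$. Suppose that $\Phi:X\to X'$ is a symplectomorphism. A lift to the universal covers determines an automorphism $\varphi$ of $\Gamma$ and a $\varphi$-equivariant isomorphism $\Phi_*:H\to H'$. We reach a contradiction in four steps.

\begin{step}
\label{weights}
There is a homomorphism $\nu:\Gamma\to\bz$ such that
$$
\Phi_*H(\gamma,m)=H'(\varphi(\gamma),m+\nu(\gamma))
$$
for all $m\in\bz$ and all non-trivial $\gamma\in\Gamma_\beta\cap\varphi^{-1}(\Gamma_\beta)$.
\end{step}

\begin{proof}
The complex structure of $X$ and the pull-back of that of $X'$ are compatible with the same symplectic form. So they are joined by a path of compatible almost complex structures. Along this path, $\Phi^*\Omega'$ deforms through complex volume forms to $g\,\Omega$ for some $g:X\to\bc^*$. Let $\nu(\gamma)$ be the winding number of $g$ along $\gamma$.

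Suppose that $\mu_j(\gamma)=m$, and take $L$ as in Proposition~\ref{existence}. The lift $X_\gamma\to X'_{\varphi(\gamma)}$ of $\Phi$ carries it to a $\varphi(\gamma)$-Lagrangian of class $\Phi_*s_j$ and Maslov number $m+\nu(\gamma)$. By Proposition~\ref{floer}, the class $\Phi_*s_j$ is orthogonal to every $s'_i$ whose weight is not $m+\nu(\gamma)$. The intersection form is diagonal and non-degenerate, so the left-hand side is contained in the right-hand side. Summing dimensions over $m$ gives equality.
\end{proof}

\begin{step}
\label{peripheral}
Each $\varphi(\gamma_i)$ is conjugate to one of $\gamma_0^{\pm1},\gamma_1^{\pm1},\gamma_\infty^{\pm1}$.
\end{step}

\begin{proof}
Let $\gamma\in\Gamma$ be hyperbolic. Since $\Gamma$ is a lattice, it contains a hyperbolic element $g$ whose axis crosses that of $\gamma$. For a large multiple $k$ of $N$, the group $\Lambda:=\langle\gamma^k,g^k\rangle$ is a Schottky group, and $B_\Lambda$ is a one-holed torus on which $\gamma^k\cdot g^k=\pm1$. Both $\Lambda$ and $\varphi(\Lambda)$ lie in $\Gamma_\beta$, and $\Phi$ lifts to a diffeomorphism $X_\Lambda\to X'_{\varphi(\Lambda)}$.

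By Remark~\ref{h3}, the classes $\gamma^k\otimes s_j$ and $g^k\otimes s_j$ have non-zero intersection number. So do their images, and thus $\varphi(\gamma)^k\cdot\varphi(g)^k\neq0$ on $B_{\varphi(\Lambda)}$. A parabolic element has zero intersection with everything, because it is represented by loops outside any compact set. Hence $\varphi(\gamma)$ is hyperbolic. The same holds for $\varphi^{-1}$, so $\varphi$ preserves the set of parabolic elements. Those which are not proper powers are exactly the conjugates in the statement.
\end{proof}

\begin{step}
\label{zero}
The element $\varphi(\gamma_0)$ is conjugate to $\gamma_0$.
\end{step}

\begin{proof}
For a non-trivial $\gamma\in\Gamma$, let $T(\gamma)$ be the number of indices $j$ such that
$$
\mu_j(\gamma^N)>\max_i\mu_i(\gamma^N)-N.
$$
It depends only on the conjugacy class of $\gamma$, and $T'(\varphi(\gamma))=T(\gamma)$ by Step~\ref{weights}. Example~\ref{cusps} gives
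$$
T(\gamma_0)=d,\qquad T(\gamma_0^{-1})=n-d,\qquad T(\gamma_1^{\pm1})=T(\gamma_\infty^{\pm1})=n,
$$
and the same values for $T'$. Since $d<n-d<n$, the assertion follows from Step~\ref{peripheral}.
\end{proof}

\begin{step}
The automorphism $\varphi$ is inner.
\end{step}

\begin{proof}
In $H_1(\Gamma;\bz)\cong\bz^2$, the classes of $\varphi(\gamma_1)$ and $\varphi(\gamma_\infty)$ belong to $\{\pm\gamma_0,\pm\gamma_1,\pm\gamma_\infty\}$, and by Step~\ref{zero} their sum is $-\gamma_0$. So they are $\gamma_1$ and $\gamma_\infty$ in some order.

If $\varphi(\gamma_1)$ were conjugate to $\gamma_\infty$, then the subspace of $H\cong\bq^J$ fixed by $\gamma_1$ would be a line, and $\gamma_1$ would have only one cycle. Then $\beta-1$ would be the $n$-th power of a linear polynomial, and $\beta$ would have non-trivial symmetries. Thus $\varphi$ acts trivially on $H_1(\Gamma;\bz)$. By Nielsen's theorem \cite[Proposition~I.4.5]{ls}, such an automorphism of a free group of rank two is inner.
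\end{proof}

After changing the lift of $\Phi$ we may assume that $\varphi$ is the identity. Then $\Phi_*$ is a $\Gamma$-equivariant automorphism of $\bq^J$. By Step~\ref{weights} it matches the spaces of highest weight for $\gamma_0^N$, which are $\bq^{E_\alpha}$ and $\bq^{E_{\alpha'}}$ by Example~\ref{cusps}. Lemma~\ref{rigid} now gives $\alpha=\alpha'$, a contradiction.
\end{proof}

\section{Conjugate examples}

\begin{thm}
\label{main}
For every number field $K$ there is a smooth affine threefold over $K$ such that the complex varieties $X$ and $X'$ obtained from any two distinct embeddings $K\to\bc$ satisfy:
\begin{enumerate}[{\rm(i)}]
\item there is a diffeomorphism $X\to X'$ under which the two complex structures are joined by a path of complex structures;
\item $X\times\bc$ and $X'\times\bc$ are isomorphic algebraic varieties;
\item $X$ and $X'$ are not symplectomorphic, for any choice of exhausting potentials.
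\end{enumerate}
\end{thm}

\begin{proof}
Write $K=\bq(\alpha)$ and choose $\beta\in\bq[y]$ as in Lemma~\ref{exist}. The threefold $X_\alpha$ is defined over $K$. Its complex forms are the $X_{\alpha'}$, where $\alpha'$ runs over the conjugates of $\alpha$, and these are distinct zeros of $\beta$ of the same multiplicity. Proposition~\ref{soft} gives (i) and (ii), and Theorem~\ref{distinct} gives (iii).
\end{proof}

Every non-trivial automorphism of $\overline\bq$ moves some algebraic number, so we obtain the following.

\begin{cor}
For each non-trivial $\sigma\in\gal(\overline\bq/\bq)$ there is a smooth affine threefold $X$ over $\overline\bq$ such that $X$ and $X^\sigma$ are diffeomorphic but not symplectomorphic.
\end{cor}

\begin{exa}
The marked trees of Example~\ref{golden} give such a pair with real equations over $\bq(\sqrt5)$. After rescaling $x$ and $v$, it is the pair displayed in the introduction.
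\end{exa}

\begin{rem}
Potentials can be pulled back by biholomorphisms, so the varieties in Theorem~\ref{main} are not biholomorphic either. Note also that the family of Proposition~\ref{soft} is not a family of affine varieties: $\mathcal X_t$ contains a compact rational curve for each zero of $f_t$ in $Y$. This is how it can identify the smooth types of its ends without identifying their symplectic types.
\end{rem}

\end{document}
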